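\documentclass[12pt]{amsart}
\usepackage[a4paper, left=26mm, right=26mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
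\newcommand{\Prism}{{\mathbf{\Delta}}}
\newcommand{\et}{\text{\'{e}t}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acrys}{A_{\mathrm{crys}}}
\newcommand{\AcrysK}{A_{\mathrm{crys},K}}
\newcommand{\Bcrys}{B_{\mathrm{crys}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Van}{\mathrm{Vect}^{\mathrm{an},\varphi}}

\title[Realization functors via Breuil--Kisin rings]{Realization functors for log prismatic $F$-crystals via Breuil--Kisin rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inoue attached to a log prismatic $F$-crystal on a semi-stable log formal scheme, possibly with horizontal boundary, a Kummer \'etale local system and an associated filtered $F$-isocrystal. He showed that the first functor is fully faithful, and bi-exact when the special fiber is smooth. We give short proofs of these theorems by working over the Breuil--Kisin ring, and we remove the smoothness assumption.
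\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Prismatic $F$-crystals \cite{BS23} are the coefficients of the cohomology theory of \cite{BS22}. On a smooth formal scheme, such an object gives a $\bZ_p$-local system and a filtered $F$-isocrystal, and the two are associated \cite{GR24}. Building on the logarithmic theory of \cite{Kos22,KY23}, Inoue \cite{Ino25} extended this to semi-stable formal schemes with horizontal boundary. We reprove his two main theorems, in the following setting.

\begin{dfn}
Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $K/W[1/p]$ be finite and totally ramified with uniformizer $\pi$. For $l,m,n\geq 0$, put
\[
R^0=\cO_K\langle x_1^{\pm1},\dots,x_l^{\pm1},y_1,\dots,y_m,z_1,\dots,z_n\rangle/(z_1\cdots z_n-\pi),
\]
the relation being omitted if $n=0$. Give $\Spf(R^0)$ the log structure with chart $\bN^{m+n}$ defined by the $y$'s and $z$'s. A \emph{framing} of an affine log formal scheme $\Spf(R)$ is a strict \'etale map to some $\Spf(R^0)$. A $p$-adic log formal scheme $\fX$ over $\cO_K$ is \emph{semi-stable} if it has a framing \'etale locally.
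\end{dfn}

We write $\Van(\fX_\Prism)$ for the category of analytic log prismatic $F$-crystals, $\mathrm{Loc}_{\bZ_p}(\fX_\eta)$ for that of Kummer \'etale $\bZ_p$-local systems on the generic fiber, and $\mathrm{FilIsoc}^\varphi(\fX)$ for that of filtered $F$-isocrystals. Our first aim is \cite[Theorem 1]{Ino25}.

\begin{mainthm}[see Theorem \ref{thm association}]\label{main1}
For every semi-stable $\fX$ there are functors
\[
T_{\et}\colon\Van(\fX_\Prism)\to\mathrm{Loc}_{\bZ_p}(\fX_\eta),\qquad
T_{\mathrm{fisoc}}\colon\Van(\fX_\Prism)\to\mathrm{FilIsoc}^\varphi(\fX)
\]
such that $T_{\et}(\cE)$ and $T_{\mathrm{fisoc}}(\cE)$ are associated for every $\cE$.
\end{mainthm}

An $F$-crystal in vector bundles restricts to an analytic one, so the theorem covers those objects too.

\begin{rem}
The case without horizontal boundary is due to \cite{DLMS23,GR24,DLMS24}. We construct the underlying isocrystal as in \cite{DLMS24,Ino25}; the simplification concerns the filtration. In \cite{Ino25} it is obtained from period sheaves with connection, Liu--Zhu rigidity and the logarithmic Riemann--Hilbert correspondence. Here we complete the Breuil--Kisin module along $E=0$. This gives a lattice in $V((t))$, where $V$ is the de Rham bundle. Taylor's formula shows that the lattice is stable under $t\nabla$. It is therefore a Rees module, and all the required properties can be read off from this. Over a point, the passage from stable lattices to filtrations is familiar from \cite[\S1.2]{Kis06} and \cite[Chapter 10]{FF18}.
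\end{rem}

Our second aim is \cite[Theorem 2]{Ino25}, where part (2) is proved under the assumption $n\leq1$.

\begin{mainthm}[see Theorems \ref{thm ff} and \ref{thm exact}]\label{main2}
Let $\fX$ be any semi-stable log formal scheme over $\cO_K$.
\begin{enumerate}
\item The functor $T_{\et}$ on $\Van(\fX_\Prism)$ is fully faithful.
\item A sequence $0\to\cE_1\to\cE_2\to\cE_3\to0$ in $\Van(\fX_\Prism)$ is exact if and only if its image under $T_{\et}$ is exact.
\end{enumerate}
\end{mainthm}

\begin{rem}
Without horizontal boundary, (1) is proved in \cite{BS23,DLMS23,GR24,DLMS24}. Without log structure, (2) is proved in \cite{IKY24}. The proof in \cite{Ino25} uses Theorem \ref{main1}, monodromy operators, semi-stable period sheaves, Kummer quasi-syntomic descent and Fargues's functor. For (2) it also uses the flatness of absolute integral closures and Kedlaya's gluing theorem. We use none of these. Part (1) says that a Frobenius-invariant section has no poles, and part (2) says that certain invariant sections have no zeros. Both follow from one elementary lemma on Frobenius-stable ideals (Lemma \ref{lem ideal}).
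\end{rem}

\begin{rem}
The reduction to the Breuil--Kisin ring follows \cite{DLMS23,DLMS24}. For the ring $W[[u]]$, the resulting full faithfulness statement is \cite[Proposition 2.1.12]{Kis06}, and a direct proof of it is in \cite[\S7.1]{BS23}. These are the closest antecedents of our argument. We assume neither that statement nor its version for imperfect residue fields. Lemma \ref{lem poles} is a form of \cite[Lemma 4.26]{BMS18} and \cite[Lemma 3.13]{GR24}. Lemma \ref{lem denominators} is in the spirit of the finiteness arguments of \cite[\S B.1]{Fon90}. Frobenius-stable ideals are a known tool for proving projectivity; see \cite[Proposition 4.3]{BMS18}, \cite[Lemma 3.2.12]{KL15}, and the projectivity of Kisin modules after inverting $p$ in \cite{DLMS23,DLMS24}.
\end{rem}

\begin{rem}
No result of \cite{Ino25} is used. As in that paper, $T_{\et}$ is defined through the equivalence of Koshikawa--Yao (Theorem \ref{thm KY}). The other inputs are foundational: prismatic and PD-envelopes, the pro-Kummer-\'etale site, and flat descent.
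\end{rem}

The paper is arranged as follows. Section \ref{sec setup} fixes coordinates and perfectoid covers. Section \ref{sec isoc} recalls filtered $F$-isocrystals and association. Section \ref{sec pris} reduces questions on crystals to the Breuil--Kisin ring and proves three lemmas about Frobenius. Section \ref{sec real} proves the two theorems. The proof of Theorem \ref{main2} does not depend on Section \ref{sec isoc} or on Subsections \ref{ss crys}--\ref{ss fil}.

\subsection*{Notation and conventions}
\begin{itemize}
\item Log structures are integral and are omitted from the notation. The mod $p$ fiber of $\fX$ is $X_0$.
\item $E(u)\in W[u]$ is the Eisenstein polynomial of $\pi$, and $C$ is the completion of an algebraic closure $\overline K$ of $K$. We fix compatible roots $\pi^{1/j}\in\overline K$, which give $\pi^\flat\in\cO_C^\flat$.
\item Frobenius lifts on rings are written $\phi$. We put $\epsilon=(1,\zeta_p,\dots)\in\cO_C^\flat$, $\mu=[\epsilon]-1$, $\nu=\phi^{-1}(\mu)$ and $\xi=\mu/\nu$. Thus $\phi(\nu)=\xi\nu$ and $\xi\equiv\nu^{p-1}\bmod p$, and $\nu$ is a unit in $\BdR^+$.
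\item $B\langle1/I\rangle$ is the $p$-adic completion of $B[1/I]$.
\item If $\fX$ is not quasi-compact, the denominators of a morphism of isocrystals need only be bounded locally. This is necessary already for a disjoint union of points carrying unbounded Tate twists.
\end{itemize}

\section{Setups for framed log formal schemes}\label{sec setup}

Fix a framing of $\Spf(R)$. If $n=0$, let $T_1,\dots,T_d$ be the list $x_1,\dots,x_l,y_1,\dots,y_m,u$. If $n\geq1$, let it be the list of the $x$'s, $y$'s and $z$'s, and put $u=z_1\cdots z_n$. We call $T_i$ \emph{logarithmic} if it is one of the $y$'s or $z$'s. Such a $T_i$ is also regarded as a section of the log structure. Put
\[
P=W[T_1,\dots,T_d][1/x_1\cdots x_l],\qquad \partial_i=T_i\,\partial/\partial T_i .
\]
Then $\partial_i u=\kappa_iu$, where $\kappa_i\in\{0,1\}$ and $\kappa_d=1$.

\begin{dfn}[Breuil--Kisin ring]
Let $\fS$ be the $(p,u)$-adically complete, adically \'etale $P$-algebra with $\fS/E=R$. It carries the Frobenius lift with $\phi(T_i)=T_i^p$. With the chart given by the logarithmic coordinates, on which $\delta_{\log}=0$, it is a log prism $(\fS,(E))$ over $\Spf(R)$.
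\end{dfn}

The rings $\fS$ and $\fS/p$ are regular and noetherian, so they are domains if $\Spf(R)$ is connected. The sequence $p,E$ is regular. The map $\phi$ is finite free, with basis the monomials in the $T_i$ with exponents in $[0,p-1]$.

\begin{dfn}[Big log affinoid perfectoids]
Let $\widetilde U\to\Spf(R)_\eta$ be the Galois pro-Kummer-\'etale cover obtained by adjoining $\overline K$, the $p$-power roots of the $x$'s, and all roots of the $y$'s and $z$'s, with $\prod_i z_i^{1/j}=\pi^{1/j}$ if $n\geq1$. It is a log affinoid perfectoid in the sense of \cite[\S5.3]{DLLZ23}. Following \cite{Ino25}, a log affinoid perfectoid $U$ over $\fX_\eta$ is \emph{big} if it lies over such a $\widetilde U$, for some framed $\Spf(R)$ \'etale over $\fX$.
\end{dfn}

For a big $U$ we always write $S=\widehat\cO^+(U)$. We abbreviate $\Ainf(S)=W(S^\flat)$ to $\Ainf$, and likewise for the other period rings. We also put
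\[
\widetilde A=\Ainf\langle1/\xi\rangle=W(S^\flat[1/\xi]).
\]
The chosen roots give elements $T_i^\flat\in S^\flat$ and a chart $\bQ_{\geq0}^{m+n}\to\Ainf$. They make $(\Ainf,(\xi))$ a log prism, with a map of log prisms
\[
\iota\colon\fS\to\Ainf,\qquad T_i\mapsto[T_i^\flat],\quad u\mapsto[\pi^\flat].
\]

\begin{lem}\label{lem inj}
If $U\to\Spf(R)_\eta$ is surjective, then $R/p\to S/p$ and $R\to S$ are injective.
\end{lem}

\begin{proof}
Since $R/\pi$ is reduced, an element of $R\setminus\pi R$ has absolute value $1$ at some point of $\Spf(R)_\eta$. It therefore does not lie in $\pi S$. As $S$ is $\pi$-torsion free, all the maps $R/\pi^j\to S/\pi^j$ are injective.
\end{proof}

\section{Filtered \texorpdfstring{$F$}{F}-isocrystals and association}\label{sec isoc}

A \emph{thickening} is an affine $p$-adic log PD-thickening $B\to B/J$ with a map of log schemes $\Spec(B/J)\to X_0$. A \emph{$\delta$-thickening} is a $p$-torsion free thickening with a $\delta_{\log}$-structure. A \emph{$\delta$-morphism} is a morphism commuting with the Frobenius lifts. For example, $\Acrys\to S/p$ is a $\delta$-thickening. The next two definitions are those of \cite{Ino25}.

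\begin{dfn}[Filtered $F$-isocrystals]
An \emph{isocrystal} $\cF$ is a crystal $\cF^+$ of quasi-coherent modules of finite type on the absolute log crystalline site of $X_0$, taken up to isogeny. It is \emph{locally free} if $\cF(B)=\cF^+(B)[1/p]$ is finite projective over $B[1/p]$ for all thickenings $B$. It is \emph{$p$-torsion free} if $\cF^+$ can be chosen as follows: \'etale locally, some strict $p$-torsion free thickening covers the final object, and $\cF^+$ has no $p$-torsion on its self-products. An \emph{$F$-isocrystal} is an isocrystal with an isomorphism $F^*\cF\cong\cF$.

Let $\cF$ be a locally free, $p$-torsion free $F$-isocrystal. Its value on $X_0\subset\fX$ is a vector bundle $V$ on $\fX_\eta$ with an integrable log connection. A \emph{filtered $F$-isocrystal} is such an $\cF$ with a decreasing, separated and exhaustive filtration of $V$ that has locally free graded pieces and satisfies Griffiths transversality.
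\end{dfn}

\begin{dfn}[Association]\label{dfn association}
Let $\bB_{\mathrm{crys}}(\cF)$ be the pro-Kummer-\'etale sheaf given on big $U$ by $\cF(\Acrys)\otimes\Bcrys$. Let $\AcrysK$ be the completed log PD-envelope of $\Acrys\otimes_W\cO_K\to S/p$, where $\cO_K$ has the trivial log structure if $n=0$ and the standard one otherwise. It maps naturally to $\BdR^+$. A lift $s\colon R\to\AcrysK$ of the map of log rings $R\to S$ gives
\[
\cF(\Acrys)\otimes\BdR\cong V\otimes_{R[1/p],s}\BdR .
\]
We transport the tensor product filtration to the left side. By Taylor's formula and Griffiths transversality, the result does not depend on $s$. A local system $\bL$ and a filtered $F$-isocrystal $\cF$ are \emph{associated} if there is a Frobenius-equivariant isomorphism $\bL\otimes_{\bZ_p}\bB_{\mathrm{crys}}\cong\bB_{\mathrm{crys}}(\cF)$ that becomes a filtered isomorphism over $\bB_{\mathrm{dR}}$.
\end{dfn}

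\begin{construction}[PD-envelopes]\label{con PD}
Let $c=(R;\alpha_0,\dots,\alpha_j)$ consist of an affine $\Spf(R)$ \'etale over $\fX$ and framings of it, with Breuil--Kisin rings $\fS_0,\dots,\fS_j$. Let $D_c$ be the $p$-completed log PD-envelope of $\Spec(R/p)$ in the product of the $\Spf(\fS_i)$ over $W$. We recall the standard properties (\cite[\S\S5--6]{Kat89}, \cite[\S2.5]{BS22}).

For $j=0$, the ring $D=D_c$ is the $p$-completion of $\fS[E^i/i!]_{i\geq1}$. It maps to every thickening over $\Spec(R/p)$, by lifting the coordinates. In general, $D_c$ is the coproduct of the thickenings $D_{(R;\alpha_i)}$, and it is a completed PD-polynomial ring over each of them. It is a $\delta$-thickening, and it is also their coproduct as a $\delta$-thickening.

Adding framings and localizing $R$ for the \'etale topology give $p$-completely flat $\delta$-morphisms $D_c\to D_{c'}$. A system of finitely generated $p$-complete $D_c$-modules that is compatible with completed base change along these maps defines a crystal.
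\end{construction}

\section{Log prismatic crystals and Frobenius}\label{sec pris}

\subsection{Reduction to the Breuil--Kisin log prism}

Let $\fX_\Prism$ be the absolute log prismatic site, with the strict flat topology. For an object $(B,I)$, put $Y_B=\Spec(B)\setminus V(p,I)$.

\begin{dfn}
An \emph{analytic log prismatic $F$-crystal} $\cE$ is a compatible system of vector bundles $\cE_B$ on the schemes $Y_B$, with compatible isomorphisms $\varphi\colon(\phi^*\cE_B)[1/I]\cong\cE_B[1/I]$. A sequence of such objects is \emph{exact} if it is exact on every $Y_B$. A \emph{Laurent $F$-crystal} is a compatible system of finite projective $B\langle1/I\rangle$-modules with Frobenius isomorphisms.
\end{dfn}

For a bundle $\cG$ on $Y_B$ and a map $\Spec(B')\to Y_B$, let $\cG(B')$ be the module of sections of the pullback. The modules $\cE_B(B\langle1/I\rangle)$ form a Laurent $F$-crystal $\cE\langle1/I\rangle$. A section $\sigma$ is \emph{invariant} if $\varphi(\phi^*\sigma)=\sigma$.

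For the rest of this section, $\fX=\Spf(R)$ is framed and connected.

\begin{lem}[cf.~{\cite[\S2.2]{DLMS24}}]\label{lem cover}
For every $(B,I)\in\fX_\Prism$, the coproduct $B'$ of $B$ and $\fS$ exists, and $B\to B'$ is a covering.
\end{lem}

\begin{proof}
The map $\Gamma(\cM_B)\to\Gamma(\cM_{B/I})$ is a $(1+I)$-torsor \cite[Lemma 3.8]{Kos22}. Lift the image of $T_i$ to an element $b_i$, taken in $\Gamma(\cM_B)$ if $T_i$ is logarithmic and in $B$ otherwise. Let $Q$ be the $(p,I)$-completion of $B[X_1^{\pm1},\dots,X_d^{\pm1}]$, except that $X_d$ is not inverted if $n=0$. Define a map $P\to Q$, a $\delta$-structure on $Q$, and elements $r_i\in Q$ by
\begin{align*}
T_i&\mapsto b_iX_i,& \delta(X_i)&=-X_i^p\,\frac{\delta_{\log}(b_i)}{1+p\delta_{\log}(b_i)},& r_i&=X_i-1&&\text{($T_i$ logarithmic)},\\
T_i&\mapsto X_i,& \delta(X_i)&=0,& r_i&=X_i-b_i&&\text{(otherwise)}.
\end{align*}
Then $P\to Q$ respects the $\delta_{\log}$-structures. The $r_i$ form a regular sequence relative to $B$. By \cite[Proposition 3.13]{BS22}, the prismatic envelope $B'$ of $(Q,(I,r_1,\dots,r_d))$ therefore exists and is $(p,I)$-completely flat over $B$. Give it the log structure pulled back from $B$. By \'etaleness, $P\to B'$ extends uniquely to a morphism $\fS\to B'$ of log prisms over $\fX$. Given morphisms from $B$ and $\fS$ to a third object, the torsor property determines the images of the $X_i$. So $B'$ is the coproduct.

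A map from $B/(p,I)$ to a perfect field $k'$ extends to $Q$ by $r_i\mapsto0$. It lifts to a $\delta$-map $Q\to W(k')$, which factors through $B'$. Hence $B\to B'$ is completely faithfully flat.
\end{proof}

Let $\cG$ be a vector bundle on $Y_\fS$. As $Y_\fS$ is quasi-affine, finitely many global sections generate $\cG^\vee$. They give a locally split injection
\begin{equation}\label{eq ell}
\ell=(\ell_1,\dots,\ell_N)\colon\cG\to\cO^N .
\end{equation}
Since $\Gamma(Y_\fS,\cO)=\fS$, the module $\Gamma(Y_\fS,\cG)$ is finitely generated. A complete and completely flat $\fS$-algebra $B$ is flat, because $\fS$ is noetherian \cite[Tag 0912]{SP}. For such $B$ we get
\begin{equation}\label{eq flat}
\Gamma(Y_\fS,\cG)\otimes_\fS B=\Gamma(Y_B,\cG)\subset\cG(B\langle1/E\rangle).
\end{equation}
Indeed, the equality is flat base change. By \eqref{eq ell} the injectivity reduces to $\cG=\cO$, where it holds because each $B/p^j$ is $E$-torsion free.

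\begin{lem}\label{lem test}
Let $\cE\in\Van(\fX_\Prism)$.
\begin{enumerate}
\item The global sections of $\cE$ are identified with those global sections of $\cE\langle1/I\rangle$ whose value at $\fS$ lies in $\Gamma(Y_\fS,\cE_\fS)$. This identification respects invariance.
\item A global section of $\cE$ with no zero on $Y_\fS$ has no zero on any $Y_B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The presheaf $B\mapsto\Gamma(Y_B,\cE_B)$ is a sheaf: tensor the equalizer diagram of the structure sheaf with $\cE_B$ and take sections. By Lemma \ref{lem cover}, the global sections of $\cE$ and of $\cE\langle1/I\rangle$ are the sections over $\fS$ whose two pullbacks to the self-coproduct $\fS^{(1)}$ agree. Now apply \eqref{eq flat} to $\fS$ and $\fS^{(1)}$. Invariance can be tested over $\fS[1/E]\subset\fS\langle1/E\rangle$.

(2) Let $J\subset B$ be an ideal defining the zero locus in $Y_B$, and put $\fa=(p,I)$. The section has no zero on $Y_{B'}$, for $B'$ as in Lemma \ref{lem cover}. So $\fa^jB'\subset JB'$ for some $j$. Faithful flatness modulo $\fa^{j+1}$ gives $\fa^j\subset J+\fa^{j+1}$, and Nakayama's lemma gives $\fa^j\subset J$.
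\end{proof}

\subsection{Invariant sections and stable ideals}

\begin{lem}\label{lem poles}
Let $\cG$ be a vector bundle on $Y_\fS$ with an isomorphism $\varphi\colon(\phi^*\cG)[1/E]\cong\cG[1/E]$, and choose $\ell$ as in \eqref{eq ell}. There is $h\geq0$ such that, for every big $U$ over $\widetilde U$ and every invariant $\sigma\in\cG(\widetilde A)$, we have $\nu^h\ell(\sigma)\in\Ainf^N$.
\end{lem}

\begin{proof}
The Frobenius transforms of the $\ell_i$ are $\fS[1/E]$-linear combinations of the $\ell_i$. Let $E^h$ be a common denominator. Since $\iota(E)$ is a unit times $\xi$, evaluation at $\sigma$ gives $\xi^h\phi(\ell(\sigma))=M\ell(\sigma)$ for a matrix $M$ over $\Ainf$. As $\phi(\nu)=\xi\nu$, the vector $w=\nu^h\ell(\sigma)$ satisfies
\[
\phi(w)=Mw .
\]
We show that all Teichm\"uller coordinates of $w$ lie in $S^\flat$. This ring is integrally closed in $S^\flat[1/\xi]$, so we may replace the pair by a valuation ring $F^+$ in a perfect field $F$. Fix $j$, and let $b$ have the largest absolute value among the first $j$ coordinates of the entries of $w$. Modulo $p^j$, the vector $w$ lies in $[b]W_j(F^+)^N$. So does $Mw=\phi(w)$. Hence $|b|^p\leq|b|$, that is, $|b|\leq1$.
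\end{proof}

\begin{lem}\label{lem denominators}
Take $U=\widetilde U$ and $h\geq0$, and put
\[
\mathfrak N=\{a\in\fS\langle1/E\rangle:\ \nu^h\iota(a)\in\Ainf\}.
\]
Then $f\mathfrak N\subset\fS$ for some $f\in\fS$ congruent to a power of $E$ modulo $p$.
\end{lem}

\begin{proof}
Since $p\widetilde A\cap\Ainf=p\Ainf$, the module $\mathfrak N/p$ embeds in $(\fS/p)[1/E]$. For $a\in\mathfrak N/p$ we have $\iota(E^ha)\in S^\flat$, because $\nu$ divides $\xi$ modulo $p$. The map $\fS/(p,E)\to S^\flat/\xi$ is injective by Lemma \ref{lem inj}, so $E^ha\in\fS/p$. Thus $\mathfrak N/p\subset E^{-h}(\fS/p)$ is finitely generated. So is $\mathfrak N$, being $p$-adically separated. The same inclusion gives $E^h(\mathfrak N/\fS)\subset p(\mathfrak N/\fS)$, and the determinant trick provides $f$.
\end{proof}

\begin{lem}\label{lem ideal}
Let $J\not\subset p\fS$ be an ideal of $\fS$ with $\phi(J)\fS[1/E]=J\fS[1/E]$. Then $V(J)$ does not meet $Y_\fS$.
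\end{lem}

\begin{proof}
The ideal generated by $J$ in the noetherian domain $(\fS/p)[1/u]$ is nonzero and is contained in its square. It is therefore the unit ideal, so
\begin{equation}\label{eq ur}
u^r\in J+p\fS\qquad\text{for some }r\geq1 .
\end{equation}
It remains to show that $J\fS[1/p]$ is the unit ideal. Suppose not. The residue fields of maximal ideals of $\fS[1/p]$ are finite over $W[1/p]$ \cite[Lemma 7.1.9]{dJ95}. So there is a $W$-algebra map $\rho\colon\fS\to\cO_L$ with $\rho(J)=0$, where $L\subset C$ is finite over $K$. Since $E$ is Eisenstein, a ring map $\rho'\colon\fS\to\cO_C$ with $|\rho'(u)|\neq|\pi|$ does not kill $E$. For such a map,
\begin{equation}\label{eq orbit}
\rho'(J)=0\iff\rho'\phi(J)=0 .
\end{equation}

Suppose that $|\rho(u)|\geq|\pi|$. As $\phi$ is finite and injective, there are maps $\rho_j\colon\fS\to\cO_C$ with $\rho_0=\rho$ and $\rho_{j+1}\phi=\rho_j$. For $j\geq1$ we have $|\rho_j(u)|\geq|\pi|^{1/p^j}>|\pi|$, so all $\rho_j$ kill $J$ by \eqref{eq orbit}. Then \eqref{eq ur} gives $|\rho_j(u)|^r\leq|p|$, which fails for large $j$.

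Suppose that $|\rho(u)|<|\pi|$. Now \eqref{eq orbit} shows that all $\rho\phi^j$ kill $J$. Let $\varpi$ be a uniformizer of $L$, let $k'$ be its residue field, and let $\bar\rho\colon\fS\to k'$ be the reduction of $\rho$. By \'etaleness, $\bar\rho$ has a unique lift
\[
\gamma\colon\fS\to W(k')[[v]],\qquad
\gamma(T_i)=\begin{cases}[\bar\rho(T_i)]&(\bar\rho(T_i)\neq0),\\ v&(\bar\rho(T_i)=0).\end{cases}
\]
By uniqueness, $\gamma$ commutes with Frobenius, where $\phi(v)=v^p$. Let $\tau\colon\fS\to W(k')\subset\cO_L$ be the reduction of $\gamma$ modulo $v$. We have $\rho\equiv\tau\bmod\varpi$. The formula $\phi(a)=a^p+p\delta(a)$ gives, by induction,
\[
\rho\phi^j\equiv\tau\phi^j=\phi^j\tau\pmod{\varpi^{j+1}}.
\]
Frobenius is an isometry of $W(k')$, so $\tau(J)=0$. On the other hand, $\gamma(u)$ is a unit times a positive power of $v$, so $\gamma(J)\neq0$ by \eqref{eq ur}. Hence $\gamma(J)$ generates an ideal $(v^a)$ of $W(k')[1/p][[v]]$ with $0<a<\infty$. In this ring $\gamma(E)$ is a unit, so the hypothesis on $J$ gives $pa=a$. This is a contradiction.
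\end{proof}

\section{The realization functors}\label{sec real}

Throughout this section, $\fX$ is semi-stable and $\cE\in\Van(\fX_\Prism)$.

\subsection{The \'etale realization functor}

\begin{thm}[{\cite[Theorem 7.36]{KY23}}]\label{thm KY}
On a bounded $p$-adic fs log formal scheme, Laurent $F$-crystals are naturally equivalent to quasi-pro-Kummer-\'etale $\bZ_p$-local systems on the generic fiber. The equivalence takes Frobenius invariants on perfect log prisms with divisible chart.
\end{thm}

\begin{rem}
The categories of \cite{KY23} agree with ours. On the prismatic side, let $B$ have structure map $g\colon\Spf(B/I)\to\fX$. Replacing $\cM_B$ by $\cM_B\times_{\cM_{B/I}}g^*\cM_\fX$ functorially gives a strict object with the same ring. So strict, saturated and integral log prisms carry the same crystals.

On the \'etale side, we may assume that $\fX$ is framed. Local systems for either topology descend along $\widetilde U\to\fX_\eta$. The terms of the \v Cech nerve are products of $\widetilde U$ with profinite sets, so they are perfectoid with divisible charts. Over them, Kummer \'etale maps are strict, by \cite[Lemma 5.3.8]{DLLZ23} in one theory and by definition in the other. So both categories consist of descent data of ordinary $\bZ_p$-local systems on the same simplicial perfectoid space.
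\end{rem}

As in \cite{Ino25}, $T_{\et}(\cE)$ is the local system $\bL$ corresponding to $\cE\langle1/I\rangle$. A tower of finite \'etale covers of a big object is big, so the big $U$ on which $\bL$ is constant form a basis. If $\bL_U$ denotes the fiber of $\bL$ on such a $U$, the equivalence provides a functorial Frobenius-equivariant isomorphism
\begin{equation}\label{eq Laurent}
\bL_U\otimes_{\bZ_p}\widetilde A\cong\cE_{\Ainf}(\widetilde A).
\end{equation}

\subsection{The crystalline realization functor}\label{ss crys}

Let $B\to B/J$ be a $\delta$-thickening. The Frobenius of the log scheme $\Spec(B/p)$ factors through $\Spec(B/J)$, and hence maps to $\fX$. This makes $(B,(p))$ an object $B^\Prism$ of $\fX_\Prism$, functorially for $\delta$-morphisms. The value $\cE_{B^\Prism}$ is a finite projective $B[1/p]$-module with a Frobenius isomorphism. The Frobenius lifts give maps of log prisms
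\[
\phi\colon\fS_i\to D_c^\Prism,\qquad\phi\colon\Ainf\to\Acrys^\Prism .
\]

\begin{prop}\label{prop crys}
There is a locally free, $p$-torsion free $F$-isocrystal $\cF$, functorial in $\cE$, with Frobenius-equivariant isomorphisms $\cF(B)\cong\cE_{B^\Prism}$ for all $\delta$-thickenings $B$ that receive a $\delta$-morphism from some $D_c$. These isomorphisms are compatible with all $\delta$-morphisms.
\end{prop}

\begin{proof}
The modules $\cD_c=\cE_{D_c^\Prism}$ are compatible with base change, so it is enough to find compatible lattices. Let $L_c\subset\cD_c$ be the $D_c$-span of the image of $\Gamma(Y_{\fS_i},\cE)$. It is finitely generated, and $L_c[1/p]=\cD_c$. It does not depend on $i$: the coproduct of $\fS_i$ and $\fS_{i'}$ is flat over both by Lemma \ref{lem cover}, and by \eqref{eq flat} both modules generate the sections over it. Also by \eqref{eq flat}, $L_c$ spans $L_{c'}$ for each map $D_c\to D_{c'}$ of Construction \ref{con PD}.

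Since $\cD_c$ is projective, some $p^a$ factors as $L_c\to D_c^N\to L_c$. For a $p$-complete $D_c$-algebra $B$, the kernel of the surjection $L_c\otimes B\to L_c\widehat\otimes B$ is therefore killed by $p^a$. So
\begin{equation}\label{eq lattice}
(L_c\widehat\otimes B)[1/p]=\cD_c\otimes B .
\end{equation}
If $B$ is $p$-torsion free, the same factorization shows that $p^a$ kills the $p$-power torsion of $L_c\widehat\otimes B$. If $B$ is $p$-completely flat, there is no such torsion, since the injections $p\colon L_c/p^j\to L_c/p^{j+1}$ stay injective over $B$. Hence $L_c$ is complete and $L_c\widehat\otimes D_{c'}=L_{c'}$. So the $L_c$ define a $p$-torsion free crystal $\cF^+$.

By \eqref{eq lattice}, $\cF(B)$ is finite projective when $B$ lies over a framed affine. The general case follows because finite projective $B[1/p]$-modules descend along $p$-completely faithfully flat maps \cite[Theorem 7.8]{Mat22}.

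By the same argument, the images of $L_c\widehat\otimes_\phi D_c$ in $\phi^*\cD_c$ form a crystal. It is isogenous to $F^*\cF^+$ by the bound on torsion, and to $\cF^+$ through $\varphi$. This is the Frobenius structure.

Finally, a $\delta$-morphism $D_c\to B$ identifies both $\cF(B)$ and $\cE_{B^\Prism}$ with $\cD_c\otimes B$. Zariski locally on $B$, any two such morphisms factor through a third, obtained by combining the framings. So the identification does not depend on the choice, and it is compatible with $\delta$-morphisms.
\end{proof}

\subsection{The comparison over the crystalline period sheaf}

\begin{prop}\label{prop comparison}
The isomorphism \eqref{eq Laurent} restricts to an isomorphism
\[
\bL_U\otimes_{\bZ_p}\Ainf[1/\nu]\cong\cE_{\Ainf}(\Ainf[1/\nu]).
\]
Its base change along $\phi\colon\Ainf[1/\nu]\to\Bcrys$ defines a Frobenius-equivariant isomorphism $\vartheta\colon\bL\otimes_{\bZ_p}\bB_{\mathrm{crys}}\cong\bB_{\mathrm{crys}}(\cF)$.
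\end{prop}

\begin{proof}
Since $\nu^{p-1}\in(p,\xi)$, the affine scheme $\Spec(\Ainf[1/\nu])$ maps to $Y_\fS$. The map $\ell$ for $\cE_\fS$ splits over it. So Lemma \ref{lem poles} shows that $\bL_U\subset\cE_{\Ainf}(\Ainf[1/\nu])$, which gives a map from left to right. The same argument for $\cE^\vee$ shows that the inverse of \eqref{eq Laurent} is also defined over $\Ainf[1/\nu]$.

After base change along $\phi$, the right side becomes $\cE_{\Acrys^\Prism}\otimes\Bcrys$. By Proposition \ref{prop crys}, this is $\cF(\Acrys)\otimes\Bcrys$. All these maps commute with Frobenius and are functorial in $U$.
\end{proof}

\subsection{The filtration}\label{ss fil}

Suppose for now that $\fX=\Spf(R)$ is framed, and let $D$ be as in Construction \ref{con PD}. Let $\widehat\fS$ be the $E$-adic completion of $\fS[1/p]$. It is a $D$-algebra, and a $K$-algebra by Hensel's lemma. The element $t=\log(u/\pi)$ generates $E\widehat\fS$ and satisfies $\partial_it=\kappa_i$. Put
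\begin{align*}
H&=\cF(D)\otimes\widehat\fS=(\phi^*\cE_\fS)(\widehat\fS),&
\Lambda&=\varphi^{-1}\bigl(\cE_\fS(\widehat\fS)\bigr)\subset H[1/t],\\
H_U&=\cF(\Acrys)\otimes\BdR^+=(\phi^*\cE_{\Ainf})(\BdR^+),&
\Lambda_U&=\varphi^{-1}\bigl(\cE_{\Ainf}(\BdR^+)\bigr)\subset H_U[1/\xi],
\end{align*}
for big $U$ over $\widetilde U$. The modules $H$ and $\Lambda$ are finite projective over $\widehat\fS$, and $H/tH=V$. Fix $h\geq1$ with $t^hH\subset\Lambda\subset t^{-h}H$.

Let $g$ be a morphism of thickenings from $D$ to $\Acrys$ or $\AcrysK$. It induces a ring map $\widehat\fS\to\BdR^+$ and a semilinear map $H\to H_U$, both written $g$. If $g$ extends a map of log prisms $\fS\to\Ainf$, then $H\to H_U$ is the transition map of $\phi^*\cE$, by Proposition \ref{prop crys}. In that case it commutes with $\varphi$, so
\begin{equation}\label{eq span}
\Lambda\otimes_{\widehat\fS,g}\BdR^+=\Lambda_U .
\end{equation}

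The connection of $\cF$ gives commuting operators $\nabla_i$ on $H[1/t]$ over the derivations $\partial_i$, and they preserve $H$. Suppose that $g$ and $g'$ agree on all coordinates except $T_i$, and that $g'(T_i)=\exp(\lambda)g(T_i)$ with $\lambda\in\xi\BdR^+$. Logarithmic coordinates are compared here as sections of the log structure. Taylor's formula \cite[\S6]{Kat89} reads
\begin{equation}\label{eq Taylor}
g'(e)=\sum_{j\geq0}(\exp(\lambda)-1)^j\,g\Bigl(\binom{\nabla_i}{j}e\Bigr)=\sum_{j\geq0}\frac{\lambda^j}{j!}\,g(\nabla_i^je).
\end{equation}
It holds for $e\in\cF(D)$, and then for $e\in H$ by $t$-adic continuity.

\begin{lem}\label{lem stable}
The lattice $\Lambda$ is stable under $t\nabla_i$ for every $i$.
\end{lem}

\begin{proof}
By the Leibniz rule it suffices to treat $t^h\Lambda\subset H$. Take $U=\widetilde U$. For $a\in\bZ$, let $\iota_a\colon\fS\to\Ainf$ be the map of log prisms that sends $T_i$ to $[\epsilon]^a\iota(T_i)$ and agrees with $\iota$ on the other coordinates. For $e\in t^h\Lambda$, equations \eqref{eq span} and \eqref{eq Taylor} give
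\[
\iota_a(e)=\sum_{j\geq0}a^j\,\frac{(\log[\epsilon])^j}{j!}\,\iota(\nabla_i^je)\ \in\ \xi^h\Lambda_U .
\]
In the $\bQ$-vector space $H_U/\xi^h\Lambda_U$, the terms with $j\geq2h$ vanish. What remains is a polynomial in $a$ that vanishes on $\bZ$, so its linear coefficient is zero. Both $\log[\epsilon]$ and $\iota(t)$ generate $\xi\BdR^+$, whence $\iota(t\nabla_ie)\in\xi^h\Lambda_U$.

The map $\Lambda/t\to\Lambda_U/\xi$ is injective, by Lemma \ref{lem inj} and the projectivity of $\Lambda$. Therefore $t\nabla_ie\in t^h\Lambda$.
\end{proof}

Since $\partial_dt=1$, the operator $\sum_j(-t)^j\nabla_d^j/j!$ identifies $V=H/tH$ with $\ker(\nabla_d)\subset H$. The same applies to $\partial_d$ on $\widehat\fS$. Thus
\[
\widehat\fS=R[1/p][[t]],\qquad H=V[[t]],\qquad\nabla_d=d/dt .
\]

\begin{prop}\label{prop fil}
Put $\Fil^jV=\{e\in V:\ t^{-j}e\in\Lambda\}$. Then $(\cF,\Fil^\bullet V)$ is a filtered $F$-isocrystal, and $\vartheta$ becomes a filtered isomorphism over $\bB_{\mathrm{dR}}$.
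\end{prop}

\begin{proof}
The filtration is decreasing, with $\Fil^{-h}V=V$ and $\Fil^{h+1}V=0$. The operator $t\nabla_d$ acts on $t^{-h}H/t^hH=\bigoplus_{-h\leq j<h}t^jV$ with eigenvalue $j$ on $t^jV$. The subspace $\Lambda/t^hH$ is stable by Lemma \ref{lem stable}, so it is graded. Hence
\begin{equation}\label{eq Rees}
\Lambda=\prod_jt^{-j}\Fil^jV,\qquad\Lambda/t\Lambda\cong\bigoplus_j\mathrm{gr}^jV .
\end{equation}
In particular, each $\mathrm{gr}^jV$ is projective over $R[1/p]$.

For $i<d$, the operator $\nabla_i'=\nabla_i-\kappa_i\nabla_d$ commutes with $t$ and with $\nabla_d$, so it preserves $V$. On $\fX_\eta$ we have $\sum_i\kappa_i\,\mathrm{dlog}\,T_i=0$. So the connection on $V$ is $\sum_{i<d}\nabla_i'\otimes\mathrm{dlog}\,T_i$. For $e\in\Fil^jV$, Lemma \ref{lem stable} gives
\[
t^{-(j-1)}\nabla_i'e=t\nabla_i'(t^{-j}e)\in\Lambda .
\]
This is Griffiths transversality.

Now let $\bL$ be constant on a big $U$ over $\widetilde U$. In Definition \ref{dfn association}, take the $\cO_K$-linear lift $s$ with $s(T_i)=\iota(T_i)$ for $i<d$. It sends $T_d$ to $\pi$ if $n=0$. If $n\geq1$, it sends $T_d$ to the product of $\iota(T_d)$ and the unit $\pi/[\pi^\flat]$ of $\AcrysK$. In both cases \eqref{eq Taylor} applies to $g=\iota$ and $g'\colon D\to R\xrightarrow{s}\AcrysK$, with $i=d$ and $\lambda=-\iota(t)$. It shows that $g'=\iota$ on $\ker(\nabla_d)$. So the isomorphism $V\otimes_s\BdR^+\cong H_U$ sends $e\otimes1$ to $\iota(e)$. By \eqref{eq Rees} and \eqref{eq span},
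\[
\Fil^0(V\otimes_s\BdR)=\sum_j\xi^{-j}\BdR^+\cdot\iota(\Fil^jV)=\Lambda_U .
\]
For $\sigma\in\bL_U$ we have $\varphi(\vartheta(\sigma))=\varphi(\phi^*\sigma)=\sigma$. These elements span $\cE_{\Ainf}(\BdR^+)$ by Proposition \ref{prop comparison}, since $\nu$ is a unit in $\BdR^+$. So $\vartheta(\bL_U\otimes\BdR^+)=\Lambda_U$ as well. Thus $\vartheta$ matches $\Fil^0$ on the two sides, and hence every $\Fil^j=\xi^j\Fil^0$.
\end{proof}

\begin{thm}\label{thm association}
For any semi-stable $\fX$, there is a unique filtration making $\cF$ a filtered $F$-isocrystal $T_{\mathrm{fisoc}}(\cE)$ that is associated with $T_{\et}(\cE)$ through $\vartheta$. It is functorial in $\cE$.
\end{thm}

\begin{proof}
Consider such a filtration on a framed $\Spf(R)$. Choose a big $U$ that surjects onto $\Spf(R)_\eta$ and on which $\bL$ is constant. Splitting the filtration shows that $\Fil^jV\otimes S[1/p]$ is the image of
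\[
H_U\cap\xi^j\vartheta(\bL_U\otimes\BdR^+)\to H_U/\xi=V\otimes S[1/p].
\]
This determines $\Fil^jV$, because $V/\Fil^jV$ is projective and $R\to S$ is injective. Uniqueness follows. The filtrations of Proposition \ref{prop fil} therefore agree on overlaps, and they glue. Their definition is functorial in $\cE$.
\end{proof}

\begin{rem}
By \eqref{eq Rees}, $\Fil^jV$ is the image of $H\cap E^j\Lambda$ in $V$. As $\fS[1/p]\to\widehat\fS$ is flat, this recovers the description by the Nygaard filtration given in \cite{Ino25}. In the smooth case that description is due to Imai--Kato--Youcis; see \cite{IKY25}.
\end{rem}

\subsection{The proof of full faithfulness}

\begin{thm}\label{thm ff}
The functor $T_{\et}\colon\Van(\fX_\Prism)\to\mathrm{Loc}_{\bZ_p}(\fX_\eta)$ is fully faithful.
\end{thm}

\begin{proof}
Morphisms on both sides glue for the \'etale topology, so we may assume that $\fX$ is framed and connected. Morphisms are invariant global sections of an internal Hom object $\cE$. Put $\cG=\cE_\fS$. By Theorem \ref{thm KY} and Lemma \ref{lem test}(1), it suffices to show that every invariant $\sigma\in\cG(\fS\langle1/E\rangle)$ lies in $\Gamma(Y_\fS,\cG)$.

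Lemmas \ref{lem poles} and \ref{lem denominators} give $f\in\fS$, invertible in $\fS\langle1/E\rangle$, with $\ell(f\sigma)\in\fS^N$. By \eqref{eq flat}, this vector has zero image in the vector bundle $\mathrm{coker}(\ell)$. So $f\sigma\in\Gamma(Y_\fS,\cG)$, and $\sigma$ is a rational section of $\cG$. Its ideal of denominators
\[
J=\{a\in\fS:\ a\sigma\in\Gamma(Y_\fS,\cG)\}
\]
contains $f\notin p\fS$. Since $\phi$ is flat, the ideal of denominators of $\phi^*\sigma$ on $Y_\fS$ is generated by $\phi(J)$. Away from $E=0$, the isomorphism $\varphi$ carries $\phi^*\sigma$ to $\sigma$. Hence $\phi(J)\fS[1/E]=J\fS[1/E]$. By Lemma \ref{lem ideal}, $\sigma$ has no pole on $Y_\fS$.
\end{proof}

\subsection{The proof of bi-exactness}

\begin{thm}\label{thm exact}
A sequence $0\to\cE_1\xrightarrow{f}\cE_2\xrightarrow{g}\cE_3\to0$ in $\Van(\fX_\Prism)$ is exact if and only if its \'etale realization is exact.
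\end{thm}

\begin{proof}
We may assume that $\fX$ is framed and connected. Let $r_i$ be the rank of $\cE_i$. Choose a big $U$ covering $\widetilde U$ on which the sequence of local systems is constant. The ring $\widetilde A$ is faithfully flat over $\bZ_p$. So, by \eqref{eq Laurent}, the \'etale realization is exact if and only if the sequence $\cE_{\bullet,\fS}(\widetilde A)$ is exact. An exact sequence of vector bundles stays exact after pullback, which proves one implication.

Conversely, suppose that $\cE_{\bullet,\fS}(\widetilde A)$ is exact. Then $r_2=r_1+r_3$, and $gf=0$ by faithfulness. Let $\sigma$ be either $\bigwedge^{r_1}f$ or $\bigwedge^{r_3}g$, viewed as an invariant section of an internal Hom object. Let $J\subset\fS$ be the ideal generated by the entries of $\ell(\sigma)$; it defines the zero scheme of $\sigma$ in $Y_\fS$. Since $\sigma$ is nonzero over $\widetilde A/p$, we have $J\not\subset p\fS$. Since $\sigma$ is invariant, $\phi(J)\fS[1/E]=J\fS[1/E]$.

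By Lemmas \ref{lem ideal} and \ref{lem test}(2), $\sigma$ has no zero on any $Y_B$. So $f$ is injective and $g$ is surjective on the fibers at all points of $Y_B$. Together with $gf=0$ and $r_2=r_1+r_3$, this proves exactness.
\end{proof}

\end{document}
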